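\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\zf}{\mathrm{ZF}}
\newcommand{\zfc}{\mathrm{ZFC}}
\DeclareMathOperator{\Def}{Def}

\title{Clubs and inner models from the Delta-operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an abstract logic $\LL$, let $C(\LL)$ be the inner model obtained by running G\"odel's construction of $L$ with $\LL$-definability. V\"a\"an\"anen and Ya'ar proved that passing to the $\Delta$-extension of $\LL$ can enlarge this model. This happens consistently for $\LL(Q_1)$, and it follows from the existence of $0^\sharp$ once the well-ordering quantifier is added. We give simpler proofs of both theorems. In the first, disjoint stationary sets and ordinary club shooting replace independent Suslin trees and their products. In the second, a club homogeneous for one formula replaces a formalized theory of indiscernibles.
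\end{abstract}

\section{Introduction}

Kennedy, Magidor and V\"a\"an\"anen \cite{KMV1,KMV2} attach to each abstract logic $\LL$ a version $C(\LL)$ of the constructible universe. The $\Delta$-extension $\Delta(\LL)$ adds to $\LL$ the properties which, together with their negations, can be expressed with the help of auxiliary symbols. It retains much of the model theory of $\LL$ \cite{MSS}. Nevertheless, V\"a\"an\"anen and Ya'ar \cite{VY} showed that $C(\Delta(\LL))$ can be larger than $C(\LL)$. Their two main theorems are that this is consistent for the logic $\LL(Q_1)$ of ``uncountably many'', and that $0^\sharp$, if it exists, belongs to $C(\Delta(\LL(Q_1,\W)))$, where $\W$ is the well-ordering quantifier. We reprove these as Theorems \ref{thm:Q1} and \ref{thm:sharp}. We do not revisit their preliminary examples ($Q_0$, second order logic and the Henkin quantifier), which they derive quickly from earlier literature.

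The proof for $Q_1$ in \cite{VY} has two parts. One is the observation that Martin's Axiom makes the existence of an uncountable branch a $\Delta(\LL(Q_1))$ property, by the specialization theorem of \cite{BMR}. We keep this idea. The other part, where the work lies, codes a new set into the branches of constructible trees. It takes a sequence of independent Suslin trees from a theorem of Abraham and Shelah, adds a Cohen real, and forces with a product which adds branches to some of the trees and specializes the others. One has to check that these operations do not interfere with each other.

We observe that Suslin trees are not needed. Specialization does not require countable levels, so we may use the tree of constructible closed sets avoiding a stationary set $S$. This tree has no uncountable branch as long as $S$ is stationary, and it gets one when $S$ is destroyed without adding reals. The independence of the Suslin trees is thereby replaced by the disjointness of stationary sets, and one club does all the coding. No $\diamondsuit$-construction or product forcing is used.

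The tools are classical. Club shooting is due to Baumgartner, Harrington and Kleinberg \cite{BHK}. Trees of closed sets were studied by Todor\v{c}evi\'c \cite{Tod}, and trees that detect the destruction of stationary sets by Mekler and Shelah \cite{MS}. Coding by destroying stationary sets is a standard device, applied to stationary logic in \cite{KMV2,Yaar}. That logic can refer to stationarity directly; our point is that the trees let $\Delta(\LL(Q_1))$ read the same code. We prove the specialization and club shooting lemmas in full, and use no result of \cite{VY}.

\subsection{The logics and their $\Delta$-extensions}

We work in $\zfc$. The formula $Q_1x\,\chi$ says that uncountably many $x$ satisfy $\chi$, and $\W xy\,\chi$ says that the relation defined by $\chi$ strictly well-orders its field. \emph{From now on $\LL$ denotes either $\LL(Q_1)$ or $\LL(Q_1,\W)$}, that is, first order logic extended by the indicated quantifiers.

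\begin{definition}
A \emph{sentence of $\Delta(\LL)$} in a vocabulary $\tau$ is a pair $(\varphi,\psi)$ of $\LL$-sentences in larger vocabularies, possibly with new sorts, such that every $\tau$-structure expands to a model of exactly one of $\varphi$ and $\psi$. The pair is true in the structures that expand to a model of $\varphi$. Free variables are treated as constants of $\tau$.
\end{definition}

\subsection{The inner models}

\begin{definition}[\cite{KMV1}]
For a logic $\LL^*$, let $\Def_{\LL^*}(M)$ consist of the subsets of $M$ that are $\LL^*$-definable over $(M,\in)$ with parameters. Put $L'_0=\varnothing$ and $L'_{\alpha+1}=\Def_{\LL^*}(L'_\alpha)$, take unions at limits, and let $C(\LL^*)=\bigcup_\alpha L'_\alpha$.
\end{definition}

The levels $L'_\alpha$ are transitive, and $C(\LL^*)$ is a transitive model of $\zf$ containing the ordinals \cite[Proposition 2.3]{KMV1}. In particular $L\subseteq C(\LL^*)$.

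\begin{fact}[{\cite[Section 3]{KMV1}}]\label{fact:L}
$C(\LL)=L$.
\end{fact}

Indeed, a set $X\in L$ is uncountable iff $|X|^L\ge\omega_1^V$, and being a well-order is absolute. So $L$ can compute $\LL$-satisfaction, and hence the whole hierarchy, from the ordinal $\omega_1^V$.

\section{An initial observation}

The following routine lemma lets us argue about structures of our own choosing instead of the levels $L'_\alpha$.

\begin{lemma}\label{lem:transfer}
Let $\theta$ be an $\LL$-sentence in a finite relational vocabulary $\tau$. Let $\varphi,\psi$ be $\LL$-sentences with additional relation symbols, such that every model of $\theta$ expands to a model of exactly one of them. If $\langle\A_i\mid i\in I\rangle\in L$ is a family of models of $\theta$, then
\[
X=\{i\in I\mid \A_i\text{ expands to a model of }\varphi\}\in C(\Delta(\LL)).
\]
\end{lemma}

\begin{proof}
Fix bounded $\in$-formulas $U(x,i,b)$ and $\rho_R(\bar x,i,b)$, for $R\in\tau$, saying that $x$ is in the universe of the structure $b(i)$ and that $\bar x$ is in its relation $R$. For an $\LL$-sentence $\chi$, form $\chi^*$ by relativizing all quantifiers to $U$ and substituting $\rho_R$ for each $R\in\tau$. Let $\theta'$ be $\exists x\,U\wedge\theta^*$.

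In any model of $\theta'$, the formulas $U$ and $\rho_R$ define a model of $\theta$. So any model of $\theta'$ expands to a model of exactly one of $\varphi^*$ and $\psi^*$, and
\[
(\theta'\wedge\varphi^*,\ \theta'\to\psi^*)
\]
is a formula of $\Delta(\LL)$ in the variables $i,b$. The given family belongs to some level $L'_\alpha$ of $C(\Delta(\LL))$. With the family as the parameter $b$, this formula defines $X$ over $L'_\alpha$.
\end{proof}

\section{The quantifier $Q_1$}

\begin{theorem}\label{thm:Q1}
If $\zf$ is consistent, then so is $\zfc$ together with
\[
C(\LL)=L\ne C(\Delta(\LL))\quad\text{for both }\LL=\LL(Q_1)\text{ and }\LL=\LL(Q_1,\W).
\]
\end{theorem}

We begin with specialization. Since $\LL(Q_1)$ cannot express well-foundedness, we need it for \emph{tree-like} orders: strict partial orders in which the predecessors of each point form a chain. The usual ultrafilter proof (see \cite[Chapter 16]{Jech}) covers this case.

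\begin{lemma}[Baumgartner, Malitz and Reinhardt \cite{BMR}]\label{lem:BMR}
Assume $\MA$. A tree-like order $(T,\prec)$ of size at most $\aleph_1$ has no uncountable chain iff it is \emph{special}, that is, some function on $T$ with countable range is injective on every chain.
\end{lemma}

\begin{proof}
A special order clearly has no uncountable chain. Conversely, suppose $T$ has none, so each point has countably many predecessors. By $\MA$, it suffices to show that the poset of finite partial functions from $T$ to $\omega$ that are injective on chains is ccc.

Suppose $\{q_\alpha\mid\alpha<\omega_1\}$ is an antichain. We may assume that the domains form a $\Delta$-system, that the $q_\alpha$ agree on the root, and that the rest of the domain of $q_\alpha$ is $\{t^i_\alpha\mid i<n\}$ with $n$ fixed. For $\alpha\ne\beta$, some $t^i_\alpha$ is then comparable with some $t^j_\beta$. Take an ultrafilter on $\omega_1$ all of whose members are uncountable. For each $\alpha$ there are $i,j<n$ such that
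\[
Y_\alpha=\{\beta\mid t^i_\alpha\text{ is comparable with }t^j_\beta\}
\]
is in the ultrafilter, and one pair $i,j$ serves for all $\alpha$ in an uncountable set $Z$. Given $\alpha,\alpha'\in Z$, the set $Y_\alpha\cap Y_{\alpha'}$ is uncountable, so it contains a $\beta$ with $t^j_\beta\not\preceq t^i_\alpha$ and $t^j_\beta\not\preceq t^i_{\alpha'}$. Then $t^i_\alpha$ and $t^i_{\alpha'}$ both precede $t^j_\beta$, and so are comparable. Thus $\{t^i_\alpha\mid\alpha\in Z\}$ is an uncountable chain, a contradiction.
\end{proof}

\begin{corollary}\label{cor:read}
Assume $\MA$. Let $\langle T_i\mid i\in I\rangle\in L$ be a family of nonempty trees, each of size at most $\aleph_1$ in $L$. Then
\[
\{i\in I\mid T_i\text{ has an uncountable chain}\}\in C(\Delta(\LL)).
\]
\end{corollary}

\begin{proof}
Let $\theta$ say that $\prec$ is tree-like, that $<$ linearly orders the universe, and that $\forall x\,\neg Q_1y\,(y<x)$. A model of $\theta$ has size at most $\aleph_1$, because any subset of size $\aleph_1$ is $<$-cofinal. Let $\varphi$ say that $B$ is an uncountable $\prec$-chain. Let $\psi$ say that $F$ is the graph of a function from the universe to itself which has countable range and takes different values at $x,y$ whenever $x\prec y$. These are $\LL(Q_1)$-sentences, and by Lemma \ref{lem:BMR} each model of $\theta$ expands to a model of exactly one of $\varphi,\psi$. In $L$, equip each $T_i$ with a well-order of type at most $\omega_1^L$, and apply Lemma \ref{lem:transfer}.
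\end{proof}

For $S\subseteq\omega_1$, let $\PP(S)$ be the set of nonempty closed bounded subsets of $\omega_1$ contained in $S$, ordered by end-extension. We use it both as a tree and as a forcing notion. Note that the union of an uncountable chain in $\PP(S)$ is a club contained in $S$.

\begin{lemma}[Baumgartner, Harrington and Kleinberg \cite{BHK}]\label{lem:BHK}
If $S\subseteq\omega_1$ is stationary, then $\PP(S)$ adds a new club contained in $S$, adds no $\omega$-sequences of ordinals, and preserves the stationarity of every stationary $R\subseteq S$.
\end{lemma}

\begin{proof}
The extensions $p\cup\{\gamma\}$ of a condition $p$, for $\gamma\in S$ above $\max p$, are pairwise incompatible. So the union of the generic filter is new, closed, and unbounded in the old $\omega_1$.

Let $R\subseteq S$ be stationary, let $p_0$ be a condition, and let $\dot x$ name either an $\omega$-sequence of ordinals or a club. For a large $\lambda$, take a countable $M\prec H(\lambda)$ containing $\PP(S),p_0,\dot x$ with $\delta=M\cap\omega_1\in R$. Choose successive extensions $p_1,p_2,\dots$ of $p_0$ in $M$ that meet every dense set belonging to $M$. Their maxima converge to $\delta\in S$, so $q=\bigcup_np_n\cup\{\delta\}$ is a condition. If $\dot x$ names a sequence, $q$ decides all its values. If $\dot x$ names a club, $q$ forces $\dot x\cap\delta$ to be unbounded in $\delta$, and so forces $\delta\in\dot x\cap R$.
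\end{proof}

We also use two textbook facts: every model of $\zfc+\mathrm{GCH}$ has a ccc extension satisfying $\MA$ \cite{ST}, and ccc forcing preserves stationary subsets of $\omega_1$ \cite[Chapter 22]{Jech}.

\begin{proof}[Proof of Theorem \ref{thm:Q1}]
In $L$, fix pairwise disjoint stationary sets $S_\xi\subseteq\omega_1$ for $\xi<\omega_1$, and let $T_\xi=\PP(\omega_1\setminus S_\xi)^L$. By CH, each $T_\xi$ has size $\aleph_1$ in $L$. Now force three times.
\begin{enumerate}
\item Force with $\PP(\omega_1)$. This adds a set $A\subseteq\omega_1$ with $A\notin L$, and all the $S_\xi$ stay stationary.
\item Force with $\PP(\bigcup_{\xi\in A}S_\xi)$. This adds a club $D\subseteq\bigcup_{\xi\in A}S_\xi$.
\item Force $\MA$ by a ccc poset. (GCH still holds, since the first two posets have size $\aleph_1$ and add no reals.)
\end{enumerate}
All three steps preserve $\omega_1$. Work in the final model.

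If $\xi\in A$, then $S_\xi$ is still stationary. So $T_\xi$ has no uncountable chain, as the union of such a chain would be a club missing $S_\xi$.

If $\xi\notin A$, then $D$ misses $S_\xi$. The sets $D\cap(\gamma+1)$ for $\gamma\in D$ lie in $L$, because the first two steps add no $\omega$-sequences of ordinals. So they form an uncountable chain in $T_\xi$.

By Corollary \ref{cor:read}, the nonconstructible set $\omega_1\setminus A$ belongs to $C(\Delta(\LL))$. By Fact \ref{fact:L}, $C(\LL)=L$.
\end{proof}

\begin{remark*}
The separating set in \cite{VY} happens to be a real. The theorem does not ask for this, but our trees can also code one. Force over $L$ with the full support product $\prod_{n<\omega}T_n$, adding clubs $D_n$ that miss $S_n$, and then add a Cohen real $a\subseteq\omega$. The subproduct over $n\ne m$ preserves $\omega_1$ and the stationarity of $S_m$: run the proof of Lemma \ref{lem:BHK} coordinatewise with $\delta\in S_m$. Let $N=L[a,\langle D_n\mid n\in a\rangle]$. For each $m\notin a$, the model $N$ lies inside the Cohen extension $L[\langle D_n\mid n\ne m\rangle][a]$, so $\omega_1^N=\omega_1^L$ and $S_m$ is stationary in $N$. Being constructible from a subset of $\omega_1$, $N$ satisfies GCH. In a ccc extension of $N$ satisfying $\MA$, the tree $T_n$ has an uncountable chain iff $n\in a$, and so $a\in C(\Delta(\LL))$.
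\end{remark*}

\section{\texorpdfstring{$0^\sharp$}{0-sharp} and the well-ordering quantifier}

In \cite{VY} the next result is credited to a suggestion of Magidor.

\begin{theorem}\label{thm:sharp}
Suppose $0^\sharp$ exists. Then it is an element of $C(\Delta(\LL(Q_1,\W)))$, and therefore $C(\LL(Q_1,\W))=L\ne C(\Delta(\LL(Q_1,\W)))$.
\end{theorem}

Here $\omega_1$ means $\omega_1^V$, and $\in$-formulas are coded by natural numbers. We need two standard facts.

\begin{fact}[Silver; see {\cite[Chapter 18]{Jech}}]\label{fact:silver}
If $0^\sharp$ exists, then $0^\sharp\notin L$, and there is a club $J\subseteq\omega_1$ such that for each formula $\eta(v_1,\dots,v_n)$ and all $\alpha_1<\dots<\alpha_n<\beta$ in $J$,
\[
\eta\in0^\sharp\iff L_\beta\models\eta(\alpha_1,\dots,\alpha_n).
\]
\end{fact}

One takes for $J$ the set of countable Silver indiscernibles, each of which satisfies $L_\beta\prec L_{\omega_1}$.

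\begin{fact}[G\"odel; see {\cite[Section 3]{Kanamori}}]\label{fact:sigma}
There is a first order sentence $\sigma$ whose transitive set models are exactly the $L_\delta$ with $\delta>\omega$ a limit ordinal.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For a formula $\eta$, let $\A_\eta=(L_{\omega_1},\in,<_L,\{\eta\})$, a structure in the vocabulary $\{E,<,P\}$. The family of these structures is in $L$. Each of them satisfies the sentence $\theta$ which asserts Extensionality and $\sigma$ for $E$, that $P$ consists of a single formula, and
\[
\W xy\,(x<y)\ \wedge\ \forall x\forall y\,(xEy\to x<y)\ \wedge\ Q_1x\,(x=x)\ \wedge\ \forall y\,\neg Q_1x\,(xEy).
\]
In any model of $\theta$, the relation $E$ is well-founded and extensional, so the model collapses to some $L_\delta$. The last two conjuncts give $\delta\ge\omega_1$ and $\delta\le\omega_1$. Hence every model of $\theta$ is isomorphic, apart from its order $<$, to some $\A_\eta$.

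Call a club $X\subseteq\omega_1$ \emph{positive} for $\eta(v_1,\dots,v_n)$ if $L_\beta\models\eta(\alpha_1,\dots,\alpha_n)$ for all $\alpha_1<\dots<\alpha_n<\beta$ in $X$. Call it \emph{negative} if $L_\beta\models\neg\eta(\alpha_1,\dots,\alpha_n)$ for all such tuples. Finite tuples of countable ordinals, the countable levels $L_\beta$ and their satisfaction relations all belong to $L_{\omega_1}$ and are correctly defined there. So there are first order sentences $\varphi$ and $\psi$, independent of $\eta$, which say in $(L_{\omega_1},\in,\{\eta\},X)$ that $X$ is a positive club and that $X$ is a negative club, respectively.

The club $J$ of Fact \ref{fact:silver} is positive for $\eta$ if $\eta\in0^\sharp$, and negative otherwise. No formula has both a positive and a negative club, since two clubs have infinite intersection. Thus every model of $\theta$ expands to a model of exactly one of $\varphi,\psi$, and $\A_\eta$ expands to a model of $\varphi$ iff $\eta\in0^\sharp$. Now apply Lemma \ref{lem:transfer} and Fact \ref{fact:L}.
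\end{proof}

\begin{remark*}
The proof in \cite{VY} quantifies over all uncountable sets of ordinal indiscernibles for $L_{\omega_1}$. Some further condition on these sets, such as being closed, is needed there: $\{\alpha+1\mid\alpha\in J\}$ is a set of indiscernibles whose type is not $0^\sharp$. Using clubs settles this point, and it also makes it unnecessary to express indiscernibility in the logic.
\end{remark*}

\section{Conclusion and open questions}

Both separations come from Lemma \ref{lem:transfer}, applied to an alternative that is decided by a club. The case $\LL=\LL(Q_1,\W)$ of Theorem \ref{thm:Q1} is also the separation that \cite{VY} uses to show that symbiosis does not imply $C(\LL)=C(\Delta(\LL))$.

Our proofs leave open whether the coding steps in Theorem \ref{thm:Q1}, and the quantifier $\W$ in Theorem \ref{thm:sharp}, can be omitted.

\begin{question}
Does $\MA+\omega_1=\omega_1^L$ imply $C(\Delta(\LL(Q_1)))\ne L$?
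\end{question}

\begin{question}
If $0^\sharp$ exists, must it belong to $C(\Delta(\LL(Q_1)))$?
\end{question}

\subsection{Expansions without new sorts}

The logic $\Delta^1_1(\LL)$ is defined like $\Delta(\LL)$, except that the expansions may not add sorts. The pair built in Lemma \ref{lem:transfer} adds only relation symbols, so the lemma holds for $C(\Delta^1_1(\LL))$ with the same proof. We therefore also recover the sharper forms of the two theorems given in \cite{VY}.

\begin{corollary}
Theorems \ref{thm:Q1} and \ref{thm:sharp} hold with $\Delta^1_1$ in place of $\Delta$.
\end{corollary}

\begin{thebibliography}{KMV2}

\bibitem[BHK]{BHK}
J.~E. Baumgartner, L.~A. Harrington and E.~M. Kleinberg,
\emph{Adding a closed unbounded set},
J. Symbolic Logic \textbf{41} (1976), 481--482.

\bibitem[BMR]{BMR}
J.~Baumgartner, J.~Malitz and W.~Reinhardt,
\emph{Embedding trees in the rationals},
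Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

\bibitem[J]{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[K]{Kanamori}
A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem[KMV1]{KMV1}
J.~Kennedy, M.~Magidor and J.~V\"a\"an\"anen,
\emph{Inner models from extended logics: Part 1},
J. Math. Log. \textbf{21} (2021), 2150012.

\bibitem[KMV2]{KMV2}
J.~Kennedy, M.~Magidor and J.~V\"a\"an\"anen,
\emph{Inner models from extended logics: Part 2}, arXiv:2007.10766.

\bibitem[MSS]{MSS}
J.~A. Makowsky, S.~Shelah and J.~Stavi,
\emph{$\Delta$-logics and generalized quantifiers},
Ann. Math. Logic \textbf{10} (1976), 155--192.

\bibitem[MS]{MS}
A.~H. Mekler and S.~Shelah, \emph{The canary tree},
Canad. Math. Bull. \textbf{36} (1993), 209--215.

\bibitem[ST]{ST}
R.~M. Solovay and S.~Tennenbaum,
\emph{Iterated Cohen extensions and Souslin's problem},
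Ann. of Math. \textbf{94} (1971), 201--245.

\bibitem[T]{Tod}
S.~Todor\v{c}evi\'c, \emph{Stationary sets, trees and continuums},
Publ. Inst. Math. (Beograd) \textbf{29} (1981), 249--262.

\bibitem[VY]{VY}
J.~V\"a\"an\"anen and U.~Ya'ar,
\emph{Inner models from extended logics and the Delta-operation}, arXiv:2508.07892.

\bibitem[Y]{Yaar}
U.~Ya'ar,
\emph{Iterated club shooting and the stationary-logic constructible model}, arXiv:2209.10247.

\end{thebibliography}

\end{document}
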